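# Lévy Flights in Steep Potentials: Fronts, Satellites and Transient Multimodality

Claude

*Autonomous unpublished manuscript*

**Contents.** Glossary · I. Definition and importance of transient multimodality · II. Introduction · III. Confined Lévy flights at short times · IV. Bifurcation at finite times · V. Future directions · VI. Bibliography

## Glossary

*Bifurcation time.* The first time $t_c$ at which the curvature of the probability density function (PDF) vanishes at the bottom of the potential well.

*Core.* The region of width $t^{1/\mu}$ around the starting point, which holds almost all of the probability at short times.

*Front.* In the potential $|x|^c/c$ with $c>2$, a noiseless particle released from infinity has reached $x_f=[(c-2)t]^{-1/(c-2)}$ at time $t$. We call the points $\pm x_f$ the front.

*Lévy flight.* A Markov process driven by white, symmetric, Lévy stable noise of index $0<\mu<2$.

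*Multimodality.* The presence of several local maxima in a PDF.

*Satellite.* A local maximum of the PDF that travels with the front.

## I. Definition and importance of transient multimodality

In dimensionless variables, a Lévy flight in the potential $V(x)=|x|^c/c$ obeys the Langevin equation

$$dX_t=-b(X_t)\,dt+dL_t,\qquad b(x)=x|x|^{c-2},\qquad X_0=0,\tag{1}$$

where $\langle e^{ikL_t}\rangle=e^{-t|k|^\mu}$. Throughout, $0<\mu<2$ and $c>2$. Since $b$ is $C^1$ and increasing, Eq. (1) has a unique global solution for every noise path. Its law $P(x,t)$ is even and solves the fractional Fokker-Planck equation

$$\mathcal AP\equiv\partial_tP-(bP)'+\Lambda P=0\tag{2}$$

in the sense of distributions. The operator $\Lambda=-\partial^\mu/\partial|x|^\mu$ is

$$\Lambda f(x)=\mathrm{p.v.}\!\int[f(x)-f(y)]\,\nu(x-y)\,dy,\qquad \nu(x)=\frac{C_\mu}{|x|^{1+\mu}},\qquad C_\mu=\frac{\Gamma(1+\mu)}{\pi}\sin\frac{\pi\mu}{2}.$$

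The accepted picture of the relaxation is due to Chechkin et al. [2–4] and is reviewed by Metzler, Chechkin and Klafter [1]. In it, the PDF is monomodal up to a positive time and ends up bimodal. The passage is direct for $2<c\le4$ and leads through a trimodal state for $c>4$. Ref. [4] shows analytically that the stationary PDF is not monomodal. Its time-dependent phase diagram, however, rests on numerical integration for $\mu\ge1$ and on low-order perturbation theory.

Other work has mostly concerned the stationary state: its tails [5], exact forms for Cauchy noise [6], its existence [7], and the origin of its maxima [8,9]. Well-posedness and convergence to equilibrium are treated in Ref. [10], and Ref. [11] remarks that the stationary tail exponent sets in at any positive time. We know of no proof or revision of the time-dependent diagram.

We prove here that **the PDF is monomodal at short times if and only if $4-\mu<c\le2+\mu$.** Outside this triangle it is multimodal at all sufficiently small positive times. This includes every $\mu\le1$, and the quartic oscillator with any $\mu$. We also obtain the short-time propagator uniformly in space, and prove the trimodal transient for all $c>4$ and all $\mu$.

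## II. Introduction

We use the abbreviations

$$p=c-2,\qquad\sigma=p+\mu,\qquad\gamma=\mu/p,\qquad\bar x=\sqrt{1+x^2}.$$

The two thresholds $c=4-\mu$ and $c=2+\mu$ correspond to $\sigma=2$ and $\gamma=1$. The notation $f=\mathcal O(|x|^q)$ means that $|\partial_x^nf|\le C_n|x|^{q-n}$ for *every* $n\ge0$, for $x\ne0$ in the range considered. A plain $O$ has its usual meaning, and $C$ denotes varying constants.

The free propagator is $g(x,t)=t^{-1/\mu}g_1(x/t^{1/\mu})$. The stable density $g_1$ is smooth, has $g_1'<0$ on $(0,\infty)$, and satisfies [12]

$$g_1(0)=\frac{\Gamma(1/\mu)}{\pi\mu},\qquad g_1''(0)=-\frac{\Gamma(3/\mu)}{\pi\mu},\qquad g_1(x)=\nu(x)\left[1+\mathcal O(|x|^{-\mu})\right]\quad(|x|\ge1).\tag{3}$$

With $\rho=t^{1/\mu}+|x|$ it follows that

$$g\asymp t\rho^{-1-\mu},\qquad|\partial_x^ng|\le C_ng/\rho^n,\qquad|\partial_tg|\le Cg/t.\tag{4}$$

Our results are the following.

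(i) *The propagator.* As $t\to0$, uniformly in $x\in\mathbb R$,

$$P(x,t)=g(x,t)\,G(pt|x|^p)\,[1+o(1)],\qquad G(\xi)=\frac{1-(1-\xi)_+^\gamma}{\gamma\xi},\quad G(0)=1.\tag{5}$$

The front lies at $\xi=1$. Beyond it, Eq. (5) reduces to $(C_\mu/\mu)|x|^{-\mu-c+1}$, which is the stationary tail of Ref. [4] with its full amplitude.

(ii) *The origin.* If $c\le4-\mu$, the origin is a strict local *minimum* of $P(\cdot,t)$ at every $t>0$. There is then no positive bifurcation time.

(iii) *The number of maxima.* For all sufficiently small $t>0$, the number of maxima of $P(\cdot,t)$ is

| | $c\le2+\mu$ | $c>2+\mu$ |
|---|---|---|
| $c>4-\mu$ | exactly 1 | at least 3 |
| $c\le4-\mu$ | exactly 2 | at least 4 |

The core contains exactly one maximum in the first row and exactly two in the second. In the right column there are also satellites at $\pm x_f[1+o(1)]$, of height $\sim(C_\mu/\mu)(pt)^{(1+\sigma)/p}$.

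(iv) *Finite times.* If $c>4-\mu$, then $0<t_c<\infty$, and $P''(0,t)>0$ for all large $t$. If $c>4$, then throughout a time interval ending at $t_c$ the PDF has a central maximum and two higher side maxima. If $4-\mu<c<4$, the origin is still a strict maximum at $t_c$, and near that time the central peak splits continuously whenever $P''(0,t)$ becomes positive.

Statements (i)–(iii) are proved in Sec. III, and (iv) in Sec. IV. The tools are standard: energy and symbol estimates [13,14], barriers, and a two-point maximum principle of the kind used in Refs. [15,16]. The picture of a long jump followed by deterministic sliding is also familiar from the stationary problem [5,9].

## III. Confined Lévy flights at short times

### A. The quartic Cauchy oscillator

We begin with the case $\mu=1$, $c=4$, which can be solved exactly and gives an independent check on the general theory. We use the old observation that averaging over Cauchy noise amounts to an imaginary shift [17].

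For $\mathrm{Im}\,\zeta>0$, let $f_\zeta(x)=1/(x-\zeta)$ and $\Sigma(\zeta,t)=\langle f_\zeta(X_t)\rangle$. Then

$$-\Lambda f_\zeta=i\partial_\zeta f_\zeta,\qquad -x^3f_\zeta'=\partial_\zeta(\zeta^3f_\zeta)+2\zeta+x.$$

Averaging the parts even in $x$, which are bounded, gives

$$\partial_t\Sigma=\partial_\zeta\left[(\zeta^3+i)\Sigma+\zeta^2\right],\qquad\Sigma(\zeta,0)=-1/\zeta.$$

By the method of characteristics, the square bracket equals $-i/Z(t)$, where $\dot Z=Z^3+i$ and $Z(0)=\zeta$.

This trajectory stays in the upper half plane, because $\mathrm{Im}\,\dot Z=1$ on the real axis. Its argument moves towards $\pi/2$, because $d\arg Z/dt=\mathrm{Re}\,Z\,(2\,\mathrm{Im}\,Z+|Z|^{-2})$. A blow-up at time $t_*$ would require $Z^{-2}\sim2(t_*-t)$, hence $\arg Z\to0$ or $\pi$, and is therefore excluded. Stieltjes inversion yields

$$P(x,t)=\frac{x^2-x^3\,\mathrm{Re}\,Z^{-1}-\mathrm{Im}\,Z^{-1}}{\pi(1+x^6)},\qquad Z(0)=x.\tag{6}$$

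The fixed point $Z=i$ returns the known stationary PDF $1/[\pi(1-x^2+x^4)]$ [2]. For $|x|\gg1$ and small $t$ one has $Z^{-2}\approx x^{-2}-2t$, so that

$$P\approx\frac{1-\sqrt{(1-2tx^2)_+}}{\pi x^4}.$$

This agrees with Eq. (5) and has peaks at $\pm(2t)^{-1/2}$.

At $x=0$ we have $Z=iy$ with $\dot y=1-y^3$. Using $\partial_xZ=(Z^3+i)/(x^3+i)$ in Eq. (6), we find $\pi P''(0,t)=y^3+3-2y^{-3}$. The curvature thus changes sign once, at

$$t_c=\int_0^{y_c}\frac{dy}{1-y^3}\approx1.00,\qquad y_c^3=\frac{\sqrt{17}-3}{2}.$$

Ref. [4] obtained this time perturbatively and numerically.

### B. Regularity of the propagator

*Smooth forces.* Let $u(\cdot,s)$, $0<s\le1$, be a weakly continuous family of probability measures. Suppose it solves $\partial_su+\Lambda u=(vu)'$ in an open interval $I$ on which $v$ is smooth. We claim that every $x$-derivative of $u$ is bounded on compact subsets of $I\times(0,1]$. The bounds depend only on the subset, on $\mu$, and on bounds for $v$ and its derivatives.

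Take a smooth cutoff $\chi(x,s)$ vanishing near $s=0$ and near the ends of $I$. Continue $v$ from a neighbourhood of its support to a compactly supported smooth function. Then $w=\chi u$ solves

$$\partial_sw+\Lambda w-(vw)'=f\equiv(\partial_s\chi-v\chi')u+[\Lambda,\chi]u.$$

On each Sobolev space $H^n$, $n\in\mathbb R$, the transport term is antisymmetric up to a bounded operator [13]. Hence

$$\frac{d}{ds}\|w\|_{H^n}^2+\|w\|^2_{H^{n+\mu/2}}\le C\|w\|_{H^n}^2+C\|f\|^2_{H^{n-\mu/2}}.$$

This estimate gives existence, and by duality uniqueness, in every $H^n$.

The commutator $[\Lambda,\chi]$ has order $\mu-1$, and the part of $u$ away from the support of $\chi$ contributes a smooth function to it. So if $u\in L^2_sH^r$ near that support, then $f\in L_s^2H^{r-(\mu-1)_+}$, and therefore

$$w\in L^2_sH^{r'}\cap L^\infty_sH^{r'-\mu/2},\qquad r'=r+\min(\mu,1).$$

Probability measures are bounded in $H^{-1}$, and iteration proves the claim.

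*The origin.* Now let $u$ be even and solve $\partial_su+\Lambda u=\lambda(bu)'$ on $\mathbb R$, with $0<\lambda\le1$. We show that for some $\delta>0$,

$$u(x,s)=Q(x,s)+\lambda\,u(0,s)\,S(x)+\lambda\,\mathcal O(|x|^{\sigma+\delta}),\qquad|x|\le1,\quad\tfrac12\le s\le1.\tag{7}$$

Here $Q$ is even and smooth in $x$. The bounds on its derivatives and on the remainder are independent of $u$, $\lambda$ and $s$. The singular term is

$$S(x)=A|x|^\sigma,\qquad A=\frac{\Gamma(c)\sin(\pi p/2)}{\Gamma(1+\sigma)\sin(\pi\sigma/2)},\tag{8}$$

unless $\sigma=2n$ is an even integer. In that case

$$S(x)=Ax^\sigma\ln(1/|x|),\qquad A=(-1)^{n+1}\frac{2\Gamma(c)\sin(\pi p/2)}{\pi\,\sigma!}.$$

We use the following correspondence, obtained by dyadic decomposition [14]. For $q>-1$, a compactly supported $f=\mathcal O(|x|^q)$ has $\hat f=\mathcal O(|k|^{-1-q})$ for $|k|\ge1$. Conversely, if $\hat f$ is bounded and has this behaviour with $q>-1$ not an integer, then near the origin $f$ is a smooth function plus $\mathcal O(|x|^q)$.

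Rescaling lengths by $r$ and times by $r^\mu$ replaces $\lambda$ by $\lambda r^\sigma$. The estimate for smooth forces, applied at each scale $r\le1$, therefore gives $u=\mathcal O(|x|^{-1})$ off the origin.

Let $\chi(x)$ be an even cutoff equal to one on $[-1,1]$, and put $w=\chi u$. Then

$$\partial_sw+\Lambda w=\lambda f+[\Lambda,\chi]u,\qquad f=\chi(bu)'.$$

The commutator term is smooth with integrable derivatives, since $u$ is smooth near the support of $\chi'$. Apply Duhamel's formula from a small time $s_0>0$. At later times, $w$ is a uniformly smooth function plus the inverse transform of

$$\lambda\int_{s_0}^se^{-(s-s')|k|^\mu}\hat f(k,s')\,ds'.\tag{9}$$

Because $|\partial_k^ne^{-\tau|k|^\mu}|\le C_n|k|^{-n}e^{-\tau|k|^\mu/2}$, the integral improves any $\mathcal O$-bound on $\hat f$ by a factor $|k|^{-\mu}$.

Suppose that $u=\mathcal O(|x|^q)$ with $-1\le q\le0$. The factor $b$ annihilates a possible atom at the origin, so $bu$ is continuous and $f=\mathcal O(|x|^{p+q})$. Hence $u$ is a smooth function plus $\mathcal O(|x|^{q'})$ for every $q'<q+\sigma$. After finitely many steps, each with a slightly larger $s_0$, we reach

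$$u=u(0,s)+\mathcal O(|x|^\delta),\qquad|\hat w|\le C(1+|k|)^{-1-\delta}.$$

Since also $|\partial_s\hat w|\le C(1+|k|)^\mu$, interpolation shows that $u(0,s)$ is Hölder continuous in $s$.

We now have $f=(1+p)u(0,s)\chi|x|^p+\mathcal O(|x|^{p+\delta})$. For $k\neq0$, the transform of $|x|^q$ is $-2\Gamma(1+q)\sin(\pi q/2)|k|^{-1-q}$. With a smaller $\delta$, expression (9) therefore equals

$$-2\lambda\,\Gamma(c)\sin(\pi p/2)\,u(0,s)\,|k|^{-1-\sigma}+\lambda\,\mathcal O(|k|^{-1-\sigma-\delta}).$$

Inverting with the same formula at $q=\sigma$, or with its $q$-derivative when $\sigma$ is even, proves Eq. (7).

*Consequences.* For $t\le1$ these estimates apply to

$$u(z,s)=t^{1/\mu}P(t^{1/\mu}z,ts),\qquad\lambda=t^{\sigma/\mu}.\tag{10}$$

For $t\ge1$ they apply to $P(x,t-1+s)$ with $\lambda=1$. Thus $P$ is smooth for $x\ne0$, and locally bounded in the Hölder space $C^q$ for each $q<\sigma$, uniformly for $t\ge1$. By weak continuity and compactness it is continuous in $t>0$ in these norms. Since $\sigma>\mu$, Eq. (2) holds pointwise, with all three terms continuous.

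Moreover $P>0$. At a zero of $P$ we would have $\partial_tP=(bP)'=0$ and $\Lambda P<0$, contradicting Eq. (2).

### C. The core

Let $U_t(z)=u(z,1)$ in Eq. (10). As $\lambda\to0$, the rescaled Langevin equation converges path by path to the free one, so $U_t\to g_1$ weakly. By the uniform bounds above, the convergence is locally uniform and holds with all derivatives on compact subsets of $z\neq0$. Likewise $Q\to g_1$ with all derivatives on $[-1,1]$. Scheffé's lemma gives

$$\|P(\cdot,t)-g(\cdot,t)\|_{L^1}\to0\qquad(t\to0).\tag{11}$$

For $0<z\le1$, Eq. (7) yields

$$\frac{U_t'(z)}{z}=\frac{Q'(z)}{z}+\lambda U_t(0)\frac{S'(z)}{z}+\lambda\,\mathcal O(z^{\sigma-2+\delta}).\tag{12}$$

The first term tends uniformly to $g_1'(z)/z$, which is negative and bounded away from zero. Fix any $R\ge1$.

If $\sigma>2$, the other terms are $O(\lambda)$. Hence $U_t'<0$ on $(0,R]$ and $U_t''(0)<0$ for small $t$, and the core has one maximum.

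If $\sigma\le2$, then $0<p<2$ and $A>0$. The second term of Eq. (12) tends to $+\infty$ as $z\to0$ and dominates the others. This does not require small $\lambda$, and the same argument applies to $t\ge1$. Statement (ii) follows.

For $\sigma\le2$ and small $t$, the function $U_t'$ therefore has a zero in $(0,R]$. All such zeros tend to $0$ with $t$ and satisfy

$$\lambda g_1(0)S'(z)/z\to|g_1''(0)|.\tag{13}$$

At any of them,

$$z\,\partial_z\!\left(U_t'/z\right)=O(z^2)-\lambda g_1(0)A'z^{\sigma-2}[1+o(1)],$$

where $A'=\sigma(2-\sigma)A$ for $\sigma<2$ and $A'=2A$ for $\sigma=2$. By Eq. (13), $z^2=o(\lambda z^{\sigma-2})$, so this expression is negative. Every zero is a downward crossing, and there can be only one.

The core thus has exactly two maxima $\pm x_m$. From Eqs. (3) and (13),

$$x_m\sim\left[\sigma A\frac{\Gamma(1/\mu)}{\Gamma(3/\mu)}\,t^{2/\mu}\right]^{1/(2-\sigma)}\quad(\sigma<2),\qquad\ln\frac1{x_m}\sim\frac{\Gamma(3/\mu)}{2A\,\Gamma(1/\mu)}\,t^{-2/\mu}\quad(\sigma=2).$$

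### D. The front

We prove Eq. (5) by enclosing $P$ between two barriers.

*Comparison.* Let $u\ge0$ be smooth for $0<t\le T$, with $u\le C\min(g,|x|^{-1-\sigma})$ and $\|u-P\|_{L^1}\to0$ as $t\to0$. Then $\mathcal Au\ge0$ implies $P\le u$, and $\mathcal Au\le0$ implies $P\ge u$.

To see this, let $d=(P-u)_+$ in the first case and $d=(u-P)_+$ in the second. Kato's convexity inequality $\Lambda(f_+)\le1_{f>0}\Lambda f$ gives $\mathcal Ad\le0$ in the sense of distributions. Test with $\chi_R=\chi(x/R)$, where the even cutoff $\chi$ is nonincreasing in $|x|$. Since $|\Lambda\chi_R|\le CR^{-\mu}$ and $-b\chi_R'\ge0$,

$$\int d(x,t)\chi_R\,dx\le\int_0^t\!\!\int(u+P)\,|b\chi_R'|\,dx\,ds+CR^{-\mu}.$$

The contribution of $u$ is $O(R^{-\mu})$ by its decay. By Eq. (2), the contribution of $P$ equals

$$\int P(x,t)\chi_R\,dx-1+\int_0^t\!\!\int P\,\Lambda\chi_R\,dx\,ds\le CR^{-\mu}.$$

Letting $R\to\infty$ gives $d=0$.

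*Profiles.* The function $N(\xi)=\xi G(\xi)$ solves

$$\mathcal DN\equiv(1-\xi)N'+\gamma N-1=0\qquad(\xi\ne1).$$

To smooth it at the front, take a smooth step $\theta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put

$$N_\epsilon=\gamma^{-1}\left[1-(1-\xi)_+^\gamma\,\theta\big((1-\xi)/\epsilon\big)\right].$$

Both $N_\epsilon-N$ and $\mathcal DN_\epsilon$ are $O(\epsilon^\gamma)$ and are supported in $[1-2\epsilon,1]$.

Next take a smooth nondecreasing $N_*$ equal to $\xi^2$ near $0$ and to $1$ for $\xi\ge1$. With $m=\min(\xi,1)$, it satisfies $(1-\xi)N_*'+\gamma N_*\ge m/C$. Define

$$N_\pm=N_\epsilon\pm\eta N_*,\qquad G_\pm=N_\pm/\xi,\qquad\epsilon^\gamma\ll\eta\ll1.$$

The functions $G_\pm$ are smooth on $[0,\infty)$, equal one at $\xi=0$, and are proportional to $1/\xi$ for $\xi\ge1$. They satisfy

$$|G_\pm/G-1|\le C\eta,\qquad\pm\mathcal DN_\pm\ge\eta m/C.\tag{14}$$

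*Barriers.* Fix $\eta$ and $\epsilon$. For $t\le1$, set $\xi=pt\bar x^p$ and $\Phi=G_\pm(\xi)-1$. Then $|\partial_x^n\Phi|\le C_nm\bar x^{-n}$ and $|\partial_t\Phi|\le Cm/t$. As $\partial_tg+\Lambda g=0$,

$$\mathcal A(gG_\pm)=\partial_t(g\Phi)-(bgG_\pm)'+\Lambda(g\Phi).\tag{15}$$

In the last term, split the integral at $|y-x|=\rho/2$, and use Taylor's formula and Eq. (4) on the inner part. This gives

$$|\Lambda(g\Phi)|\le Cgm\rho^{-\mu}+C\rho^{-1-\mu}\int gm\,dy\le Cg.$$

The final step uses $m\le C\rho^\mu$ and $\int gm\,dy\le Ct$. These hold because $m\le Ct$ on $[-1,1]$, while outside that interval $m\le1$ and $g$ has mass $O(t)$.

For $|x|\ge R$, Eq. (3) gives $t\partial_tg/g\to1$ and $xg'/g\to-1-\mu$ as $R\to\infty$, uniformly in $t\le1$. Hence

$$\frac tg\,\partial_t(g\Phi)=N_\pm'-1+o(m),\qquad\frac tg\,(bgG_\pm)'=\xi N_\pm'-\gamma N_\pm+o(m).$$

In this region we also have $t/m\le\max(t,R^{-p}/p)$. Therefore

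$$\frac tg\,\mathcal A(gG_\pm)=\mathcal DN_\pm+o(m)$$

uniformly as $R\to\infty$ and $t\to0$. By Eq. (14), we can fix $R$ and $T$ such that $\pm\mathcal A(gG_\pm)\ge0$ for $|x|\ge R$ and $t\le T$.

For $|x|\le R$, every term of Eq. (15) is $O(g)$. So for large $K$ the functions $u_\pm=e^{\pm Kt}gG_\pm$ satisfy $\pm\mathcal Au_\pm\ge0$ everywhere. They have the required decay, and $\|u_\pm-P\|_{L^1}\to0$ by Eq. (11). Comparison gives

$$e^{-Kt}gG_-\le P\le e^{Kt}gG_+\qquad(t\le T).\tag{16}$$

Finally, $G(pt\bar x^p)/G(pt|x|^p)\to1$ uniformly as $t\to0$, because $\ln G$ is uniformly continuous as a function of $\ln(1+\xi)$. Letting $t\to0$ and then $\eta\to0$ proves (i).

*Satellites.* Put $x=x_f\xi^{1/p}$. By Eq. (5), locally uniformly in $\xi>0$,

$$\frac{P(x,t)}{t\,\nu(x_f)}\to\Psi(\xi)=\xi^{-(1+\mu)/p}G(\xi).$$

The function $\Psi$ decreases for $\xi>1$. If $\gamma<1$, then $\Psi'(\xi)\to+\infty$ as $\xi\uparrow1$, so $\xi=1$ is a strict local maximum. Consequently $P$ has maxima at $\pm x_f[1+o(1)]$, with the height stated in (iii). Together with Sec. III C, this proves the right column of the table.

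Physically, particles that make a very long jump at an early time all slide back to almost the same place. For $c>2+\mu$ this focusing outweighs the decay of the jump length distribution. The resulting peaks are low and distant, which may explain why they were not seen on finite numerical grids.

The same proof covers the oscillator $V=ax^2/2+x^4/4$ of Refs. [1,3] for any $a\ge0$. Its force is smooth, so the first part of Sec. III B supplies all the regularity needed. The barriers use only that $b/x$ is nonnegative and locally bounded, with $b\sim x^3$ and $b'\sim3x^2$ at infinity. Thus Eq. (5) holds with $p=2$. This oscillator has at least three maxima at short times, even when $a$ is so large that its stationary state is monomodal.

### E. Absence of satellites for $c\le2+\mu$

Eq. (5) does not exclude small ripples, so an exact count needs a further argument. For $p\le\mu$ we show that $P$ is strictly decreasing outside the core.

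*A weight function.* Define

$$\omega(z)=(1+\mu)(1-\bar z^{-\mu}),\qquad h_1(z)=\exp\left(-\int_0^z\omega(y)\frac{dy}{y}\right).$$

The function $h_1$ is smooth and even. On $z>0$ it decreases, while $z^{1+\mu}h_1$ increases. At infinity, $h_1=\mathrm{const}\cdot z^{-1-\mu}[1+\mathcal O(z^{-\mu})]$. We need the bound

$$\left|(\Lambda h_1/h_1)'\right|\le Cz^{-1-\mu}\qquad(z\ge1).\tag{17}$$

To obtain it, split $h_1(y)$ by a smooth cutoff between $|y|=z/4$ and $z/2$. By scaling, the outer piece contributes $O(z^{-1-2\mu})$ to $\Lambda h_1(z)$. The inner piece has mass $\int h_1-O(z^{-\mu})$, zero first moment, and second moment $O(z^{2-\mu})$. Expanding $\nu$ shows that it contributes $-\nu(z)\int h_1+O(z^{-1-2\mu})$. Differentiation at fixed cutoff gains a factor $1/z$ in each error, and Eq. (17) follows.

Put $h(x,t)=h_1(z)$, where $z=x/\ell$, $\ell=Bt^{1/\mu}$, and $B$ is a large constant. Then

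$$W\equiv\frac{\mathcal Ah}{h}=\frac1t\left[\frac{\omega}{\mu}+B^{-\mu}\frac{\Lambda h_1}{h_1}\right]+\ell^pz^p\left[\mu-p-(1+\mu)\bar z^{-\mu}\right].$$

Since $p\le\mu<2$, we have $(z^p\bar z^{-\mu})'\le pz\bar z^{-\mu-2}$ for $z\ge1$. In that range, therefore,

$$\partial_zW\ge(1+\mu)\,z\bar z^{-\mu-2}\left[\frac{1-CB^{-\mu}}{t}-p\ell^p\right].$$

For $B$ large and then $t$ small, this is positive, and so is $W$ at $z=1$. Hence $W$ is positive and increasing on $x\ge\ell$.

By the properties of $g_1$, the logarithmic slope $\omega_g(z)=-zg_1'/g_1$ obeys

$$\omega_g\ge\min(z^2,1)/C,\qquad\omega_g\ge1+\mu-Cz^{-\mu}.$$

Use the first bound for $z$ below a small fixed number, and the second above it. For large $B$ they give $\omega_g(Bz)>\omega(z)$ for all $z>0$, that is, $(g/h)'<0$ for $x>0$. We fix such a $B$.

*The ratio $f=P/h$.* By Sec. III C and Eq. (16), we can fix $T$ so that for $t\le T$ the properties of $W$ hold, and also

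$$f'(\ell)<0,\qquad f\ge f(\ell)\ \text{ on }[0,\ell],\qquad f\to0\ \text{ as }x\to\infty.\tag{18}$$

The last limit is locally uniform in $t$. For $x>0$, Eq. (2) becomes $\partial_tf=bf'+\mathcal Kf-Wf$, where

$$\mathcal Kf(x)=\mathrm{p.v.}\!\int_0^\infty[f(r)-f(x)]J(x,r)\,dr,\qquad J(x,r)=\frac{h(r)}{h(x)}\left[\nu(x-r)+\nu(x+r)\right].$$

On $0<x<r$, the kernel $J$ increases with $x$, because $\nu$ is convex on the positive axis and $h$ decreases. On $x>r$ it decreases with $x$, because $x^{1+\mu}[\nu(x-r)+\nu(x+r)]$ decreases and $x^{1+\mu}h$ increases.

*Maximum principle.* Fix $M>1$, and consider

$$D(x,y,t)=f(y,t)-Mf(x,t),\qquad\ell(t)\le x\le y.$$

For $\gamma\ge1$ the function $N$ is concave, so $G$ is nonincreasing. Since $g/h$ decreases, Eq. (5) gives $D\le0$ at every sufficiently small time $t_1$.

Suppose that $D$ becomes positive during $[t_1,T]$. By Eq. (18), it attains a positive maximum at a point with $t>t_1$ and $\ell<x<y$. There $\partial_tD\ge0$ and $f'(x)=f'(y)=0$. Moreover, $x$ minimises $f$ on $[0,y]$, and $y$ maximises $f$ on $[x,\infty)$.

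Write $\alpha(r)=f(r)-f(y)$ and $\beta(r)=M[f(r)-f(x)]$, so that $\beta-\alpha=(M-1)f(r)+D>0$. There are three cases:

- For $r<x$, we have $\beta\ge0$ and $J(y,r)\le J(x,r)$.
- For $x<r<y$, we have $\alpha\le0\le\beta$.
- For $r>y$, we have $\alpha\le0$ and $J(y,r)\ge J(x,r)$.

In each case $\alpha J(y,r)\le\beta J(x,r)$. Both sides are absolutely integrable, since $f'(x)=f'(y)=0$. Hence $\mathcal Kf(y)\le M\mathcal Kf(x)$, and

$$\partial_tD\le-W(y)f(y)+MW(x)f(x)\le-W(y)D<0.$$

This is a contradiction.

Since $T$ does not depend on $M$, we may let $M\to1$. Thus $f$ is nonincreasing on $[\ell,\infty)$, and $P'=f'h+fh'<0$ there. Combined with Sec. III C for $R=B$, this proves the left column of the table and completes (iii).

## IV. Bifurcation at finite times

### A. Existence of the bifurcation time

Let $\sigma>2$. By Secs. III B and III C, the curvature $\kappa(t)=P''(0,t)$ is continuous, and it is negative for small $t$.

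Two solutions of Eq. (1) driven by the same noise satisfy

$$\frac{d}{dt}|X-\tilde X|\le-2^{-p}|X-\tilde X|^{1+p}.$$

At time $t$ they are therefore within $2(pt)^{-1/p}$ of each other, whatever their starting points. Comparing the laws at times $t$ and $t+s$ in this way shows that $P$ converges weakly to a stationary law $P_{\rm st}$. By Sec. III B, the convergence holds locally in $C^2$.

Let $j_\epsilon$ be an even, nonnegative mollifier supported in $[-\epsilon,\epsilon]$. Define $\phi_\epsilon$ by $\hat\phi_\epsilon=-|k|^{2-\mu}\hat j_\epsilon$, so that $\Lambda\phi_\epsilon=j_\epsilon''$. For $|x|>\epsilon$, the function $\phi_\epsilon$ is the convolution of $j_\epsilon$ with $C_{2-\mu}|x|^{\mu-3}$, and is positive. By scaling, $\phi_\epsilon=\mathcal O(|x|^{\mu-3})$ uniformly in $\epsilon$.

Test the stationary equation with $\chi_R\phi_\epsilon$. We have $\Lambda[(1-\chi_R)\phi_\epsilon]=O(R^{-3})$ and $-b\chi_R'\phi_\epsilon\ge0$, so

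$$\int P_{\rm st}\,j_\epsilon''\,dx+O(R^{-3})\ge-\int P_{\rm st}\,\chi_R\,b\,\phi_\epsilon'\,dx.$$

The bound $|b\phi_\epsilon'|\le C|x|^{\sigma-3}$ is locally integrable. Letting $\epsilon\to0$ and then $R\to\infty$, we obtain

$$P_{\rm st}''(0)\ge(3-\mu)\,C_{2-\mu}\int|x|^{\sigma-3}P_{\rm st}\,dx>0.$$

For the quartic Cauchy oscillator both sides equal $2/\pi$. In general, $\kappa(t)>0$ for all large $t$, and its first zero $t_c$ is positive and finite.

### B. The trimodal transient for $c>4$

For $c>4$ we have $\sigma>2+\mu$, so $\Lambda P$ is twice continuously differentiable. The drift term is $\mathcal O(|x|^p)$ with $p>2$, and its second derivative vanishes at the origin. Differentiating Eq. (2) twice and integrating by parts gives

$$\dot\kappa(t)=-(\Lambda P)''(0,t)=\int\left[P(y,t)-P(0,t)-\tfrac12\kappa(t)y^2\right]\nu''(y)\,dy.$$

At the first zero of $\kappa$ we have $\dot\kappa\ge0$. Therefore

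$$\int\frac{P(y,t_c)-P(0,t_c)}{|y|^{3+\mu}}\,dy\ge0.\tag{19}$$

This is a time-dependent, higher-order counterpart of the identity used in Ref. [4] to exclude a monomodal stationary state.

Since $P$ is integrable and $P(0,t_c)>0$, the integrand in Eq. (19) is negative on a set of positive measure. Hence $P(y_*,t_c)>P(0,t_c)$ for some $y_*>0$. By continuity this inequality persists for $t$ slightly below $t_c$, when $\kappa<0$ and the origin is a strict local maximum. By integrability and symmetry, the PDF then has a higher maximum on each side. This is the trimodal state observed in Ref. [4].

### C. Continuous splitting for $4-\mu<c<4$

Here $0<p<2$ and $2<\sigma<4$, so $A<0$ in Eq. (8). By Eq. (7), as $x\downarrow0$,

$$x\,\partial_x\!\left(P'/x\right)=\sigma(\sigma-2)A\,P(0,t)\,x^{\sigma-2}[1+o(1)],$$

uniformly for $t$ near $t_c$. On a fixed interval $(0,r]$, the function $P'/x$ therefore decreases strictly from its limit $\kappa(t)$. In particular $P'(r,t_c)<0$, and this persists at nearby times.

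For those times, $[-r,r]$ contains exactly one maximum if $\kappa(t)\le0$, and exactly two if $\kappa(t)>0$. The two merge at the origin as $\kappa\downarrow0$. This completes (iv).

The special role of $c=4$ is visible in Eq. (8), where the factor $\sin(\pi p/2)$ changes sign at that value for every $\mu$.

## V. Future directions

The lines $c=4-\mu$ and $c=2+\mu$ decide exactly when a confined Lévy flight starts out monomodal. The first is also the threshold for a finite stationary variance [4].

Two questions are not settled here. For $c>2+\mu$, the counts of three and four maxima are lower bounds. We expect them to be exact, but a proof would need derivative estimates in the boundary layer at the front and beyond it. We have also not followed the satellites through intermediate times, where they may either dissolve or develop into the stationary peaks.
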